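\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Non-uniform Edgeworth expansions for self-normalized sums]
{A short proof of non-uniform bounds for Edgeworth expansions of self-normalized sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05; secondary 62E20}
\keywords{Edgeworth expansion, non-uniform bounds, self-normalized sums, Cram\'er's condition}

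\begin{document}

\begin{abstract}
We give a short proof of the non-uniform Edgeworth expansion of Beckedorf and Rohde for self-normalized sums of symmetric random variables with a finite moment of real order $s\ge2$. It rests on Cauchy's estimate and the inequalities of Esseen, Hoeffding and Rosenthal, and no characteristic function is differentiated. The argument also strengthens the theorem. The polynomial weight becomes a Gaussian one, the logarithmic factor disappears from the remainder, and Cram\'er's condition replaces non-singularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s.intro}

Consider an i.i.d.\ sequence $X,X_1,X_2,\dots$ of centred real random variables of unit variance, and put
\[
S_n=\sum_{j=1}^nX_j,\qquad V_n=\Big(\sum_{j=1}^nX_j^2\Big)^{1/2},\qquad T_n=\frac{S_n}{V_n},
\]
with the convention $0/0=0$. The laws for which the self-normalized sum $T_n$ is asymptotically standard normal were characterized in \cite{GGM97}. A Berry--Esseen bound is proved in \cite{BG96}, exponential non-uniform versions can be found in \cite{WJ99}, and \cite{SW13} surveys the field.

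Higher-order approximations go back to Chung \cite{Chu46} and are covered by the general theory of Bhattacharya and Ghosh \cite{BG78}. Hall \cite{Hal87} reduced the moment assumptions to the minimal integer ones. For symmetric variables, Beckedorf and Rohde \cite{BR22} admitted moments of real order and made the remainder non-uniform. Two recent preprints treat laws that need not be symmetric, under Cram\'er conditions involving the pair $(X,X^2)$. Das \cite[Theorem 2.8]{Das26} obtains the uniform remainder $O(n^{-(s-2)/2})$ from moments of real order $s>3$, and Jirak and Peer \cite{JP26} expand the tails with a relative error at levels of order $\sqrt{\log n}$. In the symmetric case, Hoeffding's inequality turns a uniform expansion such as those of \cite{Das26,Hal87} into a polynomially weighted one at the price of a power of $\log n$, but the difficulty then lies in the uniform theorem. The purpose of this note is a short proof of the theorem of \cite{BR22} that relies on no earlier expansion.

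From now on $X$ is symmetric. We denote by $F_n$ the distribution function of $T_n$, by $\Phi$ and $\phi$ the standard normal distribution function and density, and by $\mu_k$ the $k$-th moment of $X$. The Edgeworth approximation to $F_n$ is
\begin{equation}\label{eq.PhiQ}
\Phi^Q_{m,n}(x)=\Phi(x)+\sum_{r=1}^{m-2}Q_r(x)\,n^{-r/2}.
\end{equation}
Here $Q_r=0$ for odd $r$, while for even $r$ the function $Q_r$ is $\phi$ times a polynomial determined by the moments of $X$. For instance, $Q_2(x)=\frac1{12}\mu_4(x^3-3x)\phi(x)$. The general definition is recalled in Section~\ref{s.expansion}. The theorem in question is \cite[Theorem 1.1]{BR22}.

\begin{theorem}[Beckedorf and Rohde]\label{t.BR}
Let $s\ge2$ and $m=\lfloor s\rfloor$. If $X$ is symmetric, $\E|X|^s<\infty$, and the law of $X$ has a non-zero absolutely continuous component, then, as $n\to\infty$,
\[
\sup_{x\in\R}\,(1+|x|)^m\big|F_n(x)-\Phi^Q_{m,n}(x)\big|=o\big(n^{-(s-2)/2}(\log n)^{(s+2m)/2}\big).
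\]
\end{theorem}

We prove it in the following stronger form, under Cram\'er's condition
\begin{equation}\label{eq.cramer}
\limsup_{|t|\to\infty}\big|\E e^{itX}\big|<1 .
\end{equation}

\begin{theorem}\label{t.main}
Let $s\ge2$ and $m=\lfloor s\rfloor$. If $X$ is symmetric, $\E|X|^s<\infty$, and \eqref{eq.cramer} holds, then for every $c\in(0,1/2)$, as $n\to\infty$,
\[
\sup_{x\in\R}\,e^{cx^2}\big|F_n(x)-\Phi^Q_{m,n}(x)\big|=o\big(n^{-(s-2)/2}\big).
\]
\end{theorem}

Theorem~\ref{t.BR} follows at once: a law with an absolutely continuous component satisfies \eqref{eq.cramer} by the Riemann--Lebesgue lemma, and $(1+|x|)^me^{-cx^2}$ is bounded. No $c>1/2$ is admissible, because $F_n(x)=1$ for $x\ge\sqrt n$, whereas $(1-\Phi^Q_{m,n}(x))/\phi(x)$ is at least of order $1/x$ in absolute value as $x\to\infty$. The local, entropic and total variation results of \cite{BR22} are not considered here.

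As in \cite{Efr69,Hal87,BR22}, we condition on $|X_1|,\dots,|X_n|$, which turns $T_n$ into a weighted sum of random signs (see also \cite{ABZ76} for expansions of such sums). The proof in \cite{BR22} then produces the weight $(1+|x|)^m$ from $m$ derivatives of the conditional characteristic function. These have to be controlled at low frequencies and, in expectation, at high frequencies \cite[Propositions 3.2 and 3.5]{BR22}. A long multinomial computation \cite[Proposition 2.1]{BR22} handles the expectation of the conditional expansion. Three observations replace these steps.

\begin{enumerate}
\item A sum of signs has all moments, so it can be expanded to an order far beyond $s$. With this accuracy to spare, a crude remainder from Cauchy's estimate is enough. The weight then comes from the geometric mean of the uniform bound and Hoeffding's tail bound.
\item The resulting remainder is a small sum over the observations times an integral of a product of cosines. Deleting one cosine makes each summand independent of the integral. The expectation factorizes, and no logarithm appears.
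\item The coefficients of the conditional expansion are bounded ratios. After truncation, a finite geometric series removes their denominators, and expectations of polynomials in power sums are immediate.
\end{enumerate}

Several devices used along the way are known. The auxiliary variable in \eqref{eq.U} comes from \cite[Chapter VI]{Pet75} and is also used in \cite{BR22}. Cauchy's estimate is applied to Edgeworth remainders in \cite[Section 9]{BR76}. Combining a uniform bound with a tail bound is a classical route to non-uniform estimates \cite[Chapter V]{Pet75}, and truncation at $\sqrt n$ is standard. The bound of $\E|\cos uX|$ by $(\E\cos^2uX)^{1/2}$ occurs in \cite{BR22}, where it is applied to the absolutely continuous component only.

Section~\ref{s.pre} introduces the expansion and the truncation, and Section~\ref{s.clt} proves Theorem~\ref{t.main}. The expectation of the conditional expansion is evaluated in Appendix~\ref{s.app}.

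\section{Notation and preliminaries}\label{s.pre}

Throughout, $s\ge2$ is fixed, $\E|X|^s<\infty$, and
\[
d=\lfloor s/2\rfloor,\qquad \eps_n=n^{-(s-2)/2}.
\]
Thus $d\le s/2<d+1$, $\eps_n\le1$ and $n^{-d}=o(\eps_n)$. The non-zero terms of the sum in \eqref{eq.PhiQ} are among $Q_{2k}n^{-k}$, $1\le k<d$. The letter $C$ stands for constants that may depend on the law of $X$ and on fixed parameters, but never on $n$, on the variables $t,x$, or on the vector $a$ below. By $\sigma_1,\sigma_2,\dots$ we denote independent uniform signs, independent of the $X_j$.

We use three classical inequalities.

\smallskip\noindent
\emph{Esseen's inequality} \cite[Chapter V]{Pet75}. Let $F$ be a distribution function and $G$ a differentiable function of bounded variation with $G(-\infty)=0$ and $G(\infty)=1$. Let $\varphi$ and $\psi$ be their Fourier--Stieltjes transforms. Then, with an absolute constant $C$ and for all $T>0$,
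\[
\sup_x|F(x)-G(x)|\le C\int_{-T}^T\frac{|\varphi(t)-\psi(t)|}{|t|}\dd t+\frac CT\sup_x|G'(x)|.
\]

\smallskip\noindent
\emph{Hoeffding's inequality} \cite{Hoe63}. If $\sum_ja_j^2\le1$ and $x\ge0$, then $\P(\sum_j\sigma_ja_j\ge x)\le e^{-x^2/2}$.

\smallskip\noindent
\emph{Rosenthal's inequality} \cite{Ros70}. For independent centred $Y_j$ and $p\ge2$, with $C$ depending only on $p$,
\[
\E\Big|\sum_jY_j\Big|^p\le C\sum_j\E|Y_j|^p+C\Big(\sum_j\E Y_j^2\Big)^{p/2}.
\]

\subsection{The conditional and the unconditional expansion}\label{s.expansion}

Let $a\in\R^n$ be a unit vector or zero. Write $F_a$ for the distribution function of $\sum_j\sigma_ja_j$, and set
\[
\varphi_a(t)=\prod_{j=1}^n\cos(ta_j),\qquad b=\max_j|a_j|,\qquad \ell_k=\sum_{j=1}^na_j^{2k+2}\quad(k\ge1).
\]
Then $\varphi_a$ is the characteristic function of $F_a$, and $1\ge\ell_1\ge\ell_2\ge\cdots$. The function
\[
h(y)=\frac{\log\cos\sqrt y}{y}=-\frac12+\sum_{k\ge1}h_ky^k=-\frac12-\frac y{12}-\frac{y^2}{45}-\cdots
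\]
is holomorphic for $|y|<\pi^2/4$. Define polynomials $U_r$ by the following identity of power series in $w$:
\begin{equation}\label{eq.U}
\exp\Big(\sum_{k\ge1}h_k\,\ell_k\,t^{2k+2}w^k\Big)=\sum_{r\ge0}U_r(t)\,w^r .
\end{equation}
A \emph{monomial of weight $r\ge1$} is a product $\Lambda=\ell_{k_1}\cdots\ell_{k_u}$ with $k_1+\dots+k_u=r$. We have $U_0=1$, and for $r\ge1$ the polynomial $U_r$ is a fixed linear combination of terms $\Lambda\,t^{2(r+u)}$ with $\Lambda$ of weight $r$.

Let $P_r(x)$ arise from $U_r(t)$ on replacing each $t^{2p}$ by $(-1)^{p+1}H_{2p-1}(x)\phi(x)$, where $H_k=(-1)^k\phi^{(k)}/\phi$ are the Hermite polynomials. The latter function has Fourier--Stieltjes transform $t^{2p}e^{-t^2/2}$. Hence the Edgeworth expansion of $F_a$ and its transform are
\begin{equation}\label{eq.G}
G_{N,a}(x)=\Phi(x)+\sum_{r=1}^{N-1}P_r(x),\qquad \psi_{N,a}(t)=e^{-t^2/2}\sum_{r=0}^{N-1}U_r(t).
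\end{equation}
We need only one property of the explicit form: \emph{$P_r$ is a fixed finite sum of terms $\Lambda\,p(x)\phi(x)$, where $\Lambda\in[0,1]$ is a monomial of weight $r$ and the polynomial $p$ depends neither on $a$ nor on $n$.}

Under $\E$ and $\P$, the vector $a$ is always the random vector with coordinates $a_j=|X_j|/V_n$. By symmetry, $(X_j)$ has the law of $(\sigma_j|X_j|)$, so
\begin{equation}\label{eq.mixture}
F_n(x)=\E F_a(x).
\end{equation}

\begin{proposition}\label{p.mean}
There are functions $Q_2,Q_4,\dots,Q_{2d-2}$ such that for all $N\ge d$ and $c<1/2$,
\[
\sup_{x\in\R}\,e^{cx^2}\Big|\E G_{N,a}(x)-\Phi(x)-\sum_{k=1}^{d-1}Q_{2k}(x)\,n^{-k}\Big|=o(\eps_n).
\]
Each $Q_{2k}/\phi$ is a polynomial in $x,\mu_4,\dots,\mu_{2d}$ whose coefficients depend only on $k$ and $d$.
\end{proposition}

The proof is in Appendix~\ref{s.app}. These functions are the ones in \eqref{eq.PhiQ}. Indeed, $G_{d,a}$ is the conditional expansion denoted by $\Phi^{\tilde P}_{m,n}$ in \cite[Section 2.1]{BR22}. There, $Q_r$ is defined as the coefficient of $n^{-r/2}$ in its expectation, computed as a polynomial in the moments when all of them are finite. For such laws the two definitions agree by uniqueness of asymptotic expansions. The two polynomial formulas then agree whenever $\mu_{2d}<\infty$, as one sees by approximating $X$ with bounded variables.

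\subsection{Truncation}

Put
\[
\xi_j=\frac{X_j^2}{n}\,\1_{\{X_j^2\le n\}},\qquad W_k=\sum_{j=1}^n\xi_j^k,\qquad W=W_1,\qquad
A_n=\Big\{\max_{j\le n}X_j^2\le n,\ |W-1|\le\tfrac12\Big\}.
\]
On $A_n$ we have $V_n^2=nW$ and $a_j^2=\xi_j/W$, and therefore
\begin{equation}\label{eq.onA}
\frac n2\le V_n^2\le2n,\qquad \ell_k=\frac{W_{k+1}}{W^{k+1}}\le2^{k+1}W_{k+1}.
\end{equation}
The moment assumption beyond $\E X^2=1$ enters only through the next lemma.

\begin{lemma}\label{l.trunc}
For integers $k\ge1$,
\begin{equation}\label{eq.xi}
n\,\E\xi_1^k=\begin{cases}\mu_{2k}\,n^{1-k}+o(\eps_n),&k\le d,\\ o(\eps_n),&k>d.\end{cases}
\end{equation}
Moreover, for every even integer $p\ge2d$,
\begin{equation}\label{eq.small}
\E(W-1)^p=o(\eps_n),\qquad \P(A_n^c)=o(\eps_n),\qquad \E\ell_d=o(\eps_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=X^2/n$. If $g$ is bounded and $g(y)\to0$ as $y\downarrow0$, dominated convergence gives
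\[
n\,\E\big[Y^{s/2}g(Y)\big]=\eps_n\,\E\big[|X|^sg(X^2/n)\big]=o(\eps_n).
\]
Take $g(y)=y^{k-s/2}\1_{\{y>1\}}$ for $0\le k\le d$, and $g(y)=y^{k-s/2}\1_{\{y\le1\}}$ for $k>d$. This proves \eqref{eq.xi} and, for $k=0$, that $n\P(X^2>n)=o(\eps_n)$.

By Rosenthal's inequality and \eqref{eq.xi},
\[
\E(W-1)^p\le C\big(|n\E\xi_1-1|^p+n\E\xi_1^p+(n\E\xi_1^2)^{p/2}\big)=O(n^{-p/2})+o(\eps_n)=o(\eps_n).
\]
Markov's inequality now yields $\P(A_n^c)\le n\P(X^2>n)+2^p\,\E(W-1)^p=o(\eps_n)$. Finally, \eqref{eq.onA} shows that $\E\ell_d\le\P(A_n^c)+2^{d+1}n\E\xi_1^{d+1}=o(\eps_n)$.
\end{proof}

\section{Non-uniform bounds in the self-normalized central limit theorem}\label{s.clt}

Given $c\in(0,1/2)$, fix $\gamma\in(c,1/2)$, put $\theta=1-c/\gamma\in(0,1)$, and fix an integer $N\ge(d+1)/\theta$. For a unit vector $a\in\R^n$ let
\[
J(a)=\int_0^{n^N}t^{2N-1}|\varphi_a(t)|\dd t .
\]

\medskip\noindent\textbf{Structure of the proof.}
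For deterministic $a$, the weighted distance between $F_a$ and $G_{N,a}$ is at most $C\ell_d\,(1+J(a))$ (Proposition~\ref{p.cond}). On $A_n$, this bound has expectation $o(\eps_n)$ (Proposition~\ref{p.remainder}), which is the only step that uses Cram\'er's condition. Proposition~\ref{p.mean} then leads from $\E G_{N,a}$ to $\Phi^Q_{m,n}$.

\subsection{The conditional setting}

We start with a bound on the transforms that is valid at every frequency.

\begin{lemma}\label{l.cf}
For every unit vector $a$ and all $t>0$,
\[
|\varphi_a(t)-\psi_{N,a}(t)|\le C\,(bt)^{2N}\big(e^{-t^2/4}+|\varphi_a(t)|\big).
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1]$ such that $\operatorname{Re}h(y)\le-1/4$ for $|y|\le\delta$, and put $z=(bt)^2/\delta$. By \eqref{eq.U} and $\sum_ja_j^2=1$,
\[
f(w):=\exp\Big(t^2\sum_ja_j^2\,h(wt^2a_j^2)\Big)=\sum_{r\ge0}e^{-t^2/2}U_r(t)\,w^r .
\]
The function $f$ is holomorphic near the disc $|w|\le1/z$, and $|f|\le e^{-t^2/4}$ on this disc. Cauchy's estimate gives
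\[
e^{-t^2/2}|U_r(t)|\le e^{-t^2/4}z^r\qquad(r\ge0).
\]
If $z\le1/2$, then $f(1)=\varphi_a(t)$, and summing over $r\ge N$ shows that $|\varphi_a(t)-\psi_{N,a}(t)|\le2z^Ne^{-t^2/4}$. If $z>1/2$, then
\[
|\varphi_a(t)-\psi_{N,a}(t)|\le|\varphi_a(t)|+e^{-t^2/4}\sum_{r<N}z^r\le(2z)^N\big(|\varphi_a(t)|+2e^{-t^2/4}\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{p.cond}
If $a$ is a unit vector or zero, then for all $x\in\R$,
\begin{equation}\label{eq.tail}
|F_a(x)-G_{N,a}(x)|\le Ce^{-\gamma x^2}.
\end{equation}
If $a$ is a unit vector, then also
\begin{equation}\label{eq.cond}
|F_a(x)-G_{N,a}(x)|\le Ce^{-cx^2}\,\ell_d\,\big(1+J(a)\big).
\end{equation}
\end{proposition}

\begin{proof}
Both tails of $F_a$ and of $\Phi$ are at most $e^{-x^2/2}$, by Hoeffding's inequality in the case of $F_a$. Hence $|F_a(x)-\Phi(x)|\le e^{-x^2/2}$. The form of the $P_r$ gives $|G_{N,a}(x)-\Phi(x)|\le Ce^{-\gamma x^2}$, and \eqref{eq.tail} follows. It also gives $|G_{N,a}'|\le C$.

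Now let $a$ be a unit vector, so that $b^2\ge1/n$. Apply Esseen's inequality with $T=n^N\ge b^{-2N}$. Since $\varphi_a$ and $\psi_{N,a}$ are even, Lemma~\ref{l.cf} yields
\begin{equation}\label{eq.unif}
|F_a(x)-G_{N,a}(x)|\le Cb^{2N}\big(1+J(a)\big).
\end{equation}
Multiply \eqref{eq.tail}, raised to the power $1-\theta$, by \eqref{eq.unif}, raised to the power $\theta$. As $\gamma(1-\theta)=c$, $(1+J(a))^\theta\le1+J(a)$ and $b^{2N\theta}\le b^{2d+2}\le\ell_d$, the result is \eqref{eq.cond}.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

It remains to average the right-hand side of \eqref{eq.cond}.

\begin{proposition}\label{p.remainder}
Under Cram\'er's condition \eqref{eq.cramer}, $\E\big[\1_{A_n}\,\ell_d\,(1+J(a))\big]=o(\eps_n)$.
\end{proposition}

\begin{proof}
The function $g(u)=\E\sin^2(uX)=\frac12(1-\E\cos2uX)$ is continuous, $g(u)/u^2\to1$ as $u\to0$, and $\liminf_{u\to\infty}g(u)>0$ by \eqref{eq.cramer}. It has no positive zero, since all integer multiples of a zero are zeros as well. Hence $g(u)\ge2\eta\min(u^2,1)$ for some $\eta>0$ and all $u\ge0$. By the Cauchy--Schwarz inequality,
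\begin{equation}\label{eq.rho}
\rho(u):=\E|\cos uX|\le(1-g(u))^{1/2}\le e^{-\eta\min(u^2,1)}.
\end{equation}

Let $n\ge2$. On $A_n$ we have $1\le V_n^2\le2n$, so the substitution $t=V_nu$ in $J(a)$ and \eqref{eq.onA} give
\[
\1_{A_n}\,\ell_d\,(1+J(a))\le2^{d+1}\sum_{i=1}^n\xi_i^{d+1}\Big(1+(2n)^N\int_0^{n^N}u^{2N-1}\prod_{j\ne i}|\cos uX_j|\dd u\Big).
\]
In the $i$-th summand we have bounded $|\cos uX_i|$ by $1$, which makes the bracket independent of $\xi_i$. The expectation of the right-hand side is therefore
\[
2^{d+1}\,n\E\xi_1^{d+1}\,\Big(1+(2n)^N\int_0^{n^N}u^{2N-1}\rho(u)^{n-1}\dd u\Big).
\]
Here $n\E\xi_1^{d+1}=o(\eps_n)$ by \eqref{eq.xi}. The bracket is bounded, because by \eqref{eq.rho} the integral is at most
\[
\int_0^\infty u^{2N-1}e^{-\eta(n-1)u^2}\dd u+n^{2N^2}e^{-\eta(n-1)}=O(n^{-N}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Start from \eqref{eq.mixture}, and use \eqref{eq.cond} on $A_n$ and \eqref{eq.tail} on $A_n^c$. By Proposition~\ref{p.remainder} and \eqref{eq.small},
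\[
\sup_{x\in\R}\,e^{cx^2}\big|F_n(x)-\E G_{N,a}(x)\big|\le C\,\E\big[\1_{A_n}\,\ell_d\,(1+J(a))\big]+C\,\P(A_n^c)=o(\eps_n).
\]
Proposition~\ref{p.mean} allows us to replace $\E G_{N,a}$ by $\Phi^Q_{m,n}$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p.mean}}\label{s.app}

The difference $G_{N,a}-\Phi$ is a fixed finite sum of terms $\Lambda\,p(x)\phi(x)$, and $e^{cx^2}p(x)\phi(x)$ is bounded. So it suffices to prove the following lemma. Its first part produces the functions $Q_{2k}$ from $P_1,\dots,P_{d-1}$, and its second part disposes of $P_d,\dots,P_{N-1}$.

\begin{lemma}\label{l.monomial}
For every monomial $\Lambda=\ell_{k_1}\cdots\ell_{k_u}$,
\[
\E\Lambda=\sum_{k=1}^{d-1}c_k\,n^{-k}+o(\eps_n),
\]
where the $c_k$ are polynomials in $\mu_4,\dots,\mu_{2d}$ that depend only on $\Lambda$ and $d$. If $\Lambda$ has weight $r\ge d$, then $\E\Lambda=o(\eps_n)$.
\end{lemma}

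\begin{proof}
Call a sequence \emph{expandable} if it equals $\sum_{k=0}^{d-1}c_kn^{-k}+o(\eps_n)$, where the $c_k$ are polynomials in $\mu_4,\dots,\mu_{2d}$ that do not depend on the law of $X$ and depend on $s$ only through $d$. Since $\eps_n\le1$ and $n^{-d}=o(\eps_n)$, linear combinations and products of expandable sequences are expandable. The sequences $1$, $1/n$ and, by \eqref{eq.xi}, all $n\E\xi_1^k$ are expandable. Multiplying out and grouping equal indices gives
\[
\E\big[W_{l_1}\cdots W_{l_v}\big]=\sum_\pi\ \prod_{i=0}^{|\pi|-1}\Big(1-\frac in\Big)\prod_{B\in\pi}n\E\xi_1^{\,l(B)},\qquad l(B)=\sum_{i\in B}l_i,
\]
where $\pi$ runs over the partitions of $\{1,\dots,v\}$. Thus every fixed polynomial in $W_1,W_2,\dots$ has an expandable expectation.

Now put
\[
\Pi=W_{k_1+1}\cdots W_{k_u+1},\qquad K=\sum_{i=1}^u(k_i+1),\qquad R=\frac{\Pi}{W^K},\qquad D=1-W^K .
\]
Both $R$ and $\Lambda$ lie in $[0,1]$, and they coincide on $A_n$ by \eqref{eq.onA}. Hence $\E\Lambda=\E R+o(\eps_n)$. Iterating the identity $R=\Pi+RD$, which also holds when $W=0$, we get
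\[
R=\Pi\,\big(1+D+\dots+D^{2d-1}\big)+RD^{2d}.
\]
The first term is a fixed polynomial in $W_1,W_2,\dots$. The second satisfies
\[
0\le RD^{2d}\le D^{2d}\le C\big((W-1)^{2d}+(W-1)^{2dK}\big),
\]
so its expectation is $o(\eps_n)$ by \eqref{eq.small}. Therefore $\E\Lambda$ is expandable. Its constant term vanishes, because $\Lambda\le\ell_1$ and $\E\ell_1\to0$ by the case $s=2$ of \eqref{eq.small}.

Finally, let $\Lambda$ have weight $r\ge d$. Jensen's inequality for the probability weights $a_j^2$ gives $\ell_k\le\ell_r^{k/r}$ for $k\le r$, and this is trivial for $a=0$. Hence $\Lambda\le\ell_r\le\ell_d$, and $\E\Lambda=o(\eps_n)$ by \eqref{eq.small}.
\end{proof}

\end{document}
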